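# Number and location of traps in an arbitrary silicon oxynitride network

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charge caught in the gate insulator is a major cause of transistor failure. The traps in silicon oxynitride (SiO$_x$N$_y$) have been identified one cluster or one simulation cell at a time, which cannot show that their list is complete. We prove, within tight-binding theory, a counting rule for networks of any topology, composition and defect density. A network accepts exactly one electron per dangling bond, unless some atom fails an explicit test on a matrix of size at most 4×4. The test cannot be improved by any other criterion based on the first coordination sphere. We also prove that a wide O–Si–O angle traps an electron whatever the more distant network, and we find the distortion of a tetrahedron that allows the deepest level.

---

A Metal-Oxide-Semiconductor (MOS) transistor is stable only while the charge in its gate dielectric stays fixed. Carriers that leave the channel and stop in the oxide or oxynitride shift the threshold voltage and contribute to breakdown. To control this, one has to know which atomic configurations hold charge, and also that no others do.

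Gritsenko, Lenahan, Morokov and Novikov [1] treated the first question by MINDO/3 calculations on small clusters. They assigned the electron traps to N and O dangling bonds and the hole traps to Si–Si bonds. They found bonded hydrogen inactive, and they took the defect-free network to have no traps. Density functional calculations have since found electron traps in defect-free oxide [2] and at fully coordinated Si atoms in nitride [3]. The latest studies sample hundreds of cells and recognise trapping sites by statistical descriptors [4–6]. A sample, however, cannot exclude a trap that is absent from it.

Statements about all networks go back to the gap theorem of Weaire and Thorpe [7] and its extensions to compounds [8,9]. These concern saturated networks with idealised local geometry. More recent mathematical work assumes a gapped crystal around the defect [10], or bounds a gap by computing on all local patches [11]. In the present paper we count the traps for arbitrary bond angles, composition and defect density. Our tools are the inertia formula for Schur complements [12] and the splitting of a Hamiltonian into local terms [13]. All numbers below follow from the displayed formulas by arithmetic.

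We consider a finite network, possibly a periodic cell, with Si–O, Si–N, Si–Si, Si–H, O–H and N–H bonds. Each H atom has one bond. The dangling bonds are ≡Si\*, ≡Si$_2$N\* and ≡SiO\*. Let $D_{\rm Si}$ be the number of bonds missing on Si, and $D_{\rm an}$ the number missing on O and N. A surplus bond counts as $-1$. Put $D=D_{\rm Si}+D_{\rm an}$, and let $B$ be the number of Si–Si bonds.

We call O, N, and H bonded to Si the anions. The Si atoms and the remaining H atoms are the cations. Hydrogen carries an $s$ orbital, and the other atoms carry $s$ and $p$ orbitals. The basis is orthonormal, and the levels $\varepsilon_s,\varepsilon_p$ may vary from atom to atom. Let $M$ be the number of anion orbitals and $E_A$ the highest anion level.

We begin with a *bond model*. A cation with orbital amplitudes $(s,\mathbf p)$ has on its bond $j$ the amplitude

$$\phi_j=\lambda_j\,(s+r\,\mathbf e_j\cdot\mathbf p).\tag{1}$$

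Here $\mathbf e_j$ is the unit vector along the bond away from the cation, $r>0$ fixes the hybridisation, and $\lambda_j>0$ accounts for the bond length. For hydrogen $\mathbf p=0$. A bond to an anion $X$ and a Si–Si bond with ends $j,k$ contribute, respectively, the energies

$$2\,{\rm Re}\,(-a_Xs_X+b_X\,\mathbf e_j\cdot\mathbf p_X)^*\phi_j,\qquad -2V\,{\rm Re}\,\phi_j^*\phi_k,\quad V>0.\tag{2}$$

For $E>E_A$, each anion defines a matrix on its own bonds, which make angles $\theta_{jk}$:

$$\Gamma^X_{jk}=\alpha+\beta\cos\theta_{jk},\qquad \alpha=\frac{a_X^2}{E-\varepsilon_s^X},\quad \beta=\frac{b_X^2}{E-\varepsilon_p^X}.\tag{3}$$

For hydrogen $\beta=0$. Let $g_X$ be the lowest eigenvalue of $\Gamma^X$. For a two-fold anion the eigenvalues are $2\alpha+\beta(1+\cos\theta)$ and $\beta(1-\cos\theta)$.

Each cation $i$ defines the form

$$L_i=(\varepsilon_s-E)|s|^2+(\varepsilon_p-E)|\mathbf p|^2+\sum_j w_j|\phi_j|^2,\tag{4}$$

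where $w_j=g_X$ on a bond to $X$ and $w_j=V$ on a Si–Si bond. Let $\nu_i$ be the number of nonpositive eigenvalues of $L_i$, and $D_i$ the number of bonds missing on the atom. The atom *passes the test* if $\nu_i\le D_i$. For a normally coordinated atom this means that $L_i$ is positive definite. Put $F(E)=\sum_i\max(0,\nu_i-D_i)$.

Let $n(E)$ be the number of levels per spin at or below $E$, and $N_{\rm el}$ the number of electrons in the neutral network. Then $K(E)=2n(E)-N_{\rm el}$ is the number of electrons that the network can accept into these levels.

Finally, let $E_h$ be the highest atomic energy of a normalised orbital on one Si atom whose amplitudes (1) vanish on all its bonds to anions. We put $E_h=-\infty$ if there is no such orbital. It never exceeds the highest Si level.

**Statement 1.** *In every network the lowest $M$ levels lie at or below $E_A$. For $E>\max(E_A,E_h)$,*

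$$B+D_{\rm Si}\ \le\ n(E)-M\ \le\ B+D_{\rm Si}+F(E),\tag{5}$$

$$D\ \le\ K(E)\ \le\ D+2F(E).\tag{6}$$

*The upper bounds need only $E>E_A$.*

The first claim follows from the min–max principle applied to the anion orbitals. To prove (5), we eliminate these orbitals from $\mathcal H-E$, where $\mathcal H$ is the Hamiltonian. Their block is negative definite. By the inertia formula [12], $n(E)-M$ is therefore the number of nonpositive eigenvalues of the Schur complement

$$S=\sum_i\big[(\varepsilon_s-E)|s_i|^2+(\varepsilon_p-E)|\mathbf p_i|^2\big]+\sum_X\phi^\dagger\Gamma^X\phi-2\sum_{\rm Si-Si}V\,{\rm Re}\,\phi_j^*\phi_k.\tag{7}$$

We have $\Gamma^X\ge g_X$ and $-2{\rm Re}\,\phi_j^*\phi_k=|\phi_j|^2+|\phi_k|^2-|\phi_j+\phi_k|^2$. Hence $S$ is at least $\sum_iL_i$ minus a form of rank at most $B$. This gives $n(E)-M\le B+\sum_i\nu_i$, and so the upper bound.

For the lower bound, take the states on Si atoms with $\phi_j=0$ on every bond to an anion and $\phi_j=\phi_k$ on every Si–Si bond. If there are $m$ Si–anion bonds, then $4N_{\rm Si}=m+2B+D_{\rm Si}$. These states thus form a space of dimension at least $4N_{\rm Si}-m-B=B+D_{\rm Si}$. On this space the first sum in (7) is negative definite, the second vanishes, and the last term is nonpositive. This proves (5).

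Let $N_{\rm H}'$ count the H atoms bonded to Si, and $N_{\rm H}''$ the others. Counting orbitals and bond ends gives

$$2M-N_{\rm el}=2N_{\rm O}+3N_{\rm N}+N_{\rm H}'-N_{\rm H}''-4N_{\rm Si}=D_{\rm an}-D_{\rm Si}-2B.$$

Together with (5), this proves (6).

The upper bounds also hold for any Hamiltonian $\mathcal H'\ge\mathcal H$. Other couplings can therefore be included by the inequality

$$2\,{\rm Re}\,u^\dagger\Delta v\ \ge\ -\gamma|u|^2-\|\Delta\|^2|v|^2/\gamma,\qquad\gamma>0,\tag{8}$$

which replaces them by downward shifts of atomic levels. The bound $n(E)\ge M$ holds for any couplings once $E$ exceeds the top of the anion block, which we again call $E_A$.

For numerical statements we use Harrison's parameters [14]. A matrix element is $7.62\,\eta/d^2$ eV for a bond of length $d$ Å. The values of $\eta$ for $ss\sigma$, $sp\sigma$, $pp\sigma$ and $pp\pi$ are $-1.40$, $1.84$, $3.24$ and $-0.81$. In the notation of (1) and (2), $r=1.84/1.40$, and the remaining constants are as follows, with energies in eV.

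| Atom | $\varepsilon_s$ | $\varepsilon_p$ | Bond to Si (Å) | $a^2$ | $b^2$ |
|---|---|---|---|---|---|
| Si | −13.55 | −6.52 | 2.35 | | |
| O | −29.14 | −14.13 | 1.61 | 16.94 | 29.26 |
| N | −23.04 | −11.47 | 1.74 | 12.42 | 21.45 |
| H | −13.6 | | 1.48 | 23.72 | |

For Si–Si bonds we take $V=1.93$ eV. We have $\lambda=1$, except that $\lambda=2.81$ for O–H (0.96 Å) and $\lambda=2.97$ for N–H (1.01 Å). The bond model reproduces the $ss\sigma$ and $sp\sigma$ elements exactly. On Si–O and Si–N bonds it leaves a $p$–$p$ remainder, which includes the $\pi$ coupling. This remainder has $\|\Delta\|^2<5.84$ and $4.28$ eV$^2$, respectively.

We first consider the ≡Si$_2$N\* and ≡SiO\* defects, using the complete nearest-neighbour Hamiltonian with its $\pi$ terms. Take any network with the above bond lengths, with four-fold Si atoms, and without Si–Si or surplus bonds. Let the angles at O be at least 110°, and those at N lie between 110° and 130°. At each Si atom require

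$$W=\sum_{j<k}(\cos\theta_{jk}+\tfrac13)^2\le0.11,$$

which allows a root-mean-square distortion of about 8°. The composition, the hydrogen content and the number of N and O dangling bonds are arbitrary. We claim that *there is no level in $(-11.47,\,-9]$ eV, and the network accepts exactly one electron per dangling bond below this interval.*

Apply (8) with $\gamma=9$ eV on Si–O bonds and $\gamma=4.3$ eV on Si–N bonds. The Hamiltonian is then bounded below by a bond model with the $p$ levels of O, N and Si lowered by 18, 12.9 and 4 eV. Let $J$ be the matrix of ones and $C_{jk}=\cos\theta_{jk}$. At $E=-9$ eV the weights are as follows.

- At O, $\alpha=0.841$ and $\beta=1.265$, so $g\ge1.68$.
- At N, $\alpha=0.884$ and $\beta=1.395$, so $\Gamma\ge\beta(J/2+C)$. The matrix $J/2+C$ has diagonal $3/2$ and off-diagonal entries of modulus at most 0.158. Gershgorin's theorem gives $g\ge1.65$.
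- At H bonded to Si, $g>5$.

At a Si atom, the square matrix with rows $(1,\sqrt3\,\mathbf e_j)$ has Gram matrix $J+3C=4+3\delta$. Here $\delta$ is traceless and ${\rm tr}\,\delta^2=2W$, so $\delta\ge-\sqrt{3W/2}$. It follows that $\sum_j|\phi_j|^2\ge2.78\,(|s|^2+r^2|\mathbf p|^2/3)$. Therefore

$$L_i\ \ge\ (1.65\cdot2.78-4.55)|s|^2+(1.65\cdot2.78\,r^2/3-1.52)|\mathbf p|^2,$$

and both coefficients are positive. For H bonded to O or N, $L_i\ge(1.65\cdot2.81^2-4.6)|s|^2$. Thus $F=0$ and $n(-9)=M$, which proves the claim. Raising anion levels, as the potential of a charged defect does, only raises $\mathcal H'$. The claim then holds with the new $E_A$ in place of $-11.47$ eV, provided that $E_A<-9$ eV.

Repulsion between carriers does not remove these traps. The neutral network is a closed shell of $M$ levels containing $D$ holes. Let the holes interact through any nonnegative pair interaction, and neglect excitations across the gap. Let $U_k$ be the ground energy of $k$ holes. Dropping the interactions of the last hole, and its antisymmetry with the others, gives $U_k\ge U_{k-1}-E_A$. An electron arriving with energy $E'$ therefore releases

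$$U_k+E'-U_{k-1}\ \ge\ E'-E_A$$

in each of the $D$ successive captures. After that the shell is full.

The processing reactions discussed in [1] are

$$\equiv{\rm Si_2NH}\ \to\ \equiv{\rm Si_2N^*}+{\rm H},\qquad \equiv{\rm Si_2N^*}+{\rm O}\ \to\ \equiv{\rm Si{-}O{-}Si}\equiv\,+\,{\rm N}.$$

Suppose that the released atom leaves the film and the geometry stays within the stated ranges. Then the first reaction creates exactly one electron trap and the second removes exactly one, however close the other defects are. The groups ≡SiOH, ≡Si$_2$NH and ≡SiH do not contribute to $D$ and pass the test. At no concentration do they produce a level in the interval above.

We turn to the Si–Si bond and the ≡Si\* defect, and from now on use the bond model. Take tetrahedral angles at Si, 120° at N, and angles from 110° to 144° at O, with no surplus bonds. At $E=-6$ eV all weights are at least 1.93, and hydrogen passes as before. A four-fold Si atom has

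$$L_i\ge(4\cdot1.93-7.55)|s|^2+(4\cdot1.93\,r^2/3-0.52)|\mathbf p|^2>0.$$

Each missing bond removes a term of rank one, so $\nu_i\le D_i$ for every Si atom. Hence $n(-6)=M+B+D_{\rm Si}$ exactly. Each ≡Si\* adds one to $K$. A Si–Si bond adds one level and two electrons, so it leaves $K$ unchanged. It can add to $K$ only when some atom fails the test, for example after the bond is stretched.

In the oxide the added level is a hole trap. Take an oxide with 144° bridges whose only defects are Si–Si bonds, at most one per atom. Since $-2{\rm Re}\,\phi_j^*\phi_k\ge-|\phi_j|^2-|\phi_k|^2$, we have $S\ge\sum_iL_i$ when the weight $V$ is replaced by $-V$.

At $E=-13.5$ eV we have $g>11$. With $g=11$, the only block that is not obviously positive couples $s$ to the $p$ orbital along a Si–Si bond. Its diagonal entries are 31.0 and 9.97, and its off-diagonal entry is $-17.0$, so it is positive. Thus $n(-13.5)=M$. Each Si–Si bond gives exactly one filled level, more than 0.6 eV above the valence edge at $-14.13$ eV.

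The anion-derived levels can trap holes too. The $p$ orbital normal to a planar N atom decouples in (2) and lies 2.7 eV above the oxide valence edge. This is the known nitrogen lone-pair level [15].

The remaining term in (6) is $F$, which describes traps that need no broken bond. Consider four bonds with $\lambda=1$ and equal weights $w$. Put

$$\mathbf d=\sum_j\mathbf e_j,\qquad Q=\sum_j\mathbf e_j\mathbf e_j^T,\qquad\tau=\frac{\varepsilon_p-E}{wr^2}.$$

If $Q+\tau>0$, minimising (4) over $\mathbf p$ shows that $\nu_i\le1$ and that the atom passes exactly when

$$wz>E-\varepsilon_s,\qquad z=4-\mathbf d\cdot(Q+\tau)^{-1}\mathbf d.\tag{9}$$

The number $z$ acts as an effective coordination. It equals 4 for a regular tetrahedron and is reduced by $s$–$p$ mixing, as in the second-order Jahn–Teller effect.

For a regular oxide with 144° bridges, the test is passed below the root $E_c=-5.32$ eV of $4g=E-\varepsilon_s$. At this energy the state with equal $s$ amplitudes on all Si atoms makes $S$ vanish. So $E_c$ is the conduction edge for every topology. A similar construction works for distorted units.

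**Statement 2.** *Take a Si atom with four normally coordinated O or N neighbours, the three angles at each N being equal. If it fails the test at $E>E_A$, then some defect-free network made only of copies of this unit has an empty level at or below $E$.*

Here a network means a bond graph with prescribed local geometry, which is all that (7) depends on. We do not claim that it fits into space without strain.

Let $m_j\in\{2,3\}$ be the coordination of neighbour $j$. Label the Si atoms by $(k_1,\dots,k_4)$, with $k_j$ taken modulo $m_j$. Join each set of $m_j$ atoms that differ only in $k_j$ by an anion of type $j$. Each $\Gamma$ is circulant, so it has a lowest eigenvector $(\omega_j^{k})$ with $\omega_j^{m_j}=1$. Choose $\psi\ne0$ with $L(\psi)\le0$, and put $\psi\prod_j\omega_j^{k_j}$ on each atom in its local frame. Then $S=N_{\rm Si}L(\psi)\le0$, so $n(E)>M$, while exactly $M$ levels are filled. This proves the statement.

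By Statements 1 and 2, no criterion that looks only at such a unit and is valid for all bond graphs can exclude more levels than (4) does. A sufficiently distorted unit, on the other hand, traps in any distant surroundings. Consider an SiO$_4$ unit with

$$\mathbf e_{1,2}=(\pm\sin\tfrac\theta2,\,0,\,\cos\tfrac\theta2),\qquad \mathbf e_{3,4}=(0,\,\pm\sqrt{2/3},\,-1/\sqrt3).$$

For this unit

$$z=4-\frac{4\,(1/\sqrt3-\cos\frac\theta2)^2}{2\cos^2\frac\theta2+\frac23+\tau}.\tag{10}$$

**Statement 3.** *Let a network without dangling, surplus or Si–Si bonds contain this unit with $155^\circ\le\theta\le180^\circ$. Let its neighbours be four distinct regular SiO$_4$ units, not bridged to one another, and let the sixteen O atoms of the cluster have angles of 144°. Then there is an empty level below $E_c$, by a margin independent of the rest of the network.*

At $E_c$ an oxygen bridge contributes $g(|\phi_1|^2+|\phi_2|^2)+\kappa|\phi_1-\phi_2|^2$ to $S$. Here $g=2.057$ and $\kappa=-\alpha-\beta\cos144^\circ=1.976$. A regular unit has $L=\mu\sum_j|\phi_j-\bar\phi|^2$, where $\bar\phi$ is the mean amplitude and $\mu=g+3(\varepsilon_p-E_c)/4r^2=1.537$.

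Take a trial state on the five Si atoms. Give a neighbour the amplitude $u$ on its inner bond and $v$ on its three outer bonds. If $\phi$ is the facing amplitude of the central atom, this branch costs

$$\kappa|\phi-u|^2+\tfrac34\mu|u-v|^2+3\kappa|v|^2.$$

Its minimum over $u$ and $v$ is $\frac34\frac{\kappa\mu}{\kappa+\mu}|\phi|^2=0.648|\phi|^2$. So $S$ reduces to the form (4) of the central atom with $w=2.705$, and hence $\tau=-0.256$.

Formula (10) gives $z<2.97$ at 155°, and $z$ decreases as $\theta$ grows. Thus $wz<8.04<E_c-\varepsilon_s=8.23$, and $S$ is negative on a suitable trial state. Its value there is continuous in $E$ and depends only on the cluster. It therefore remains negative at some fixed $E<E_c$, which proves the statement.

At $\theta=132^\circ$ the unit passes the test at $E=-5.6$ eV, where $g=2.09$ and $z=3.84$. In an otherwise regular oxide, no number of such units gives a level deeper than 0.3 eV. In this model, then, the 132° precursors of [2] become deep traps only through relaxation. The most effective change of angles can be found without any parameters.

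**Statement 4.** *Let $\tau>0$, and let no angle of the tetrahedron be below 90°. Then $z\ge4-2/(1+\tau)$, with equality when one angle is 180° and the others are 90°. If the tetrahedron has a three-fold axis, then $z\ge4-1/(1+\tau)$.*

Let $\mathbf 1=(1,1,1,1)^T$. Since $C$ is the Gram matrix of the $\mathbf e_j$, (9) can be written as $z=\tau\,\mathbf 1^T(C+\tau)^{-1}\mathbf 1$. The matrix $A=1-C$ has nonnegative entries and zero diagonal. Because $C$ is positive semidefinite and singular, the largest eigenvalue of $A$ is 1. By the Perron–Frobenius theorem, $\|A\|=1$ and $Av=v$ for some nonnegative unit vector $v$.

Reversing the sign of $v_j$ changes $v^TAv$ to $1-4v_j^2$, which must be at least $-1$. Hence $\mathbf 1\ge\sqrt2\,v$ entry by entry, and $\mathbf 1^TA^k\mathbf 1\ge2$ for all $k\ge1$. It follows that

$$z=\tau\sum_{k\ge0}\frac{\mathbf 1^TA^k\mathbf 1}{(1+\tau)^{k+1}}\ \ge\ \frac{4\tau+2}{1+\tau}=4-\frac2{1+\tau}.$$

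For the shape with one angle of 180° and five of 90°, we have $|\mathbf d|^2=2$ and $Q\mathbf d=\mathbf d$, which gives equality.

With a three-fold axis, let $c$ be the cosine between the axial bond and each of the others. The angle condition gives $-1/\sqrt3\le c\le0$. Then $4-z=(1+3c)^2/(1+3c^2+\tau)\le1/(1+\tau)$, which completes the proof.

Opening an edge can thus remove twice as much effective coordination as flattening a face. With 144° bridges and unstretched bonds, all these shapes pass the test at $-7.7$ eV ($g=2.45$, $\tau=0.28$). Those with a three-fold axis pass even at $-6.7$ eV ($g=2.26$, $\tau=0.046$). The depths below $E_c$ are therefore at most 2.4 and 1.4 eV, respectively.

Recent hybrid-functional calculations [4] agree with this ordering. They find 174 edge-centred traps against 9 face-centred ones. The edge-centred levels lie 3.1–4.3 eV deep, and the face-centred ones 3.1–3.4 eV deep. The bonds of the edge-centred traps are stretched, which lowers $\lambda_j$ in (4) and deepens the level.

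The comparison also shows the limits of our results.

- They are theorems about tight-binding Hamiltonians, and our energies are less accurate than those of [2–6]. For example, [4] finds deeper levels as the opposite angle approaches 120°, while (9) gives the reverse trend.
- Statement 1 applies to relaxed geometries, but it does not say which geometry the lattice adopts.
- The exact count for Si defects and Statements 2–4 are proved only for the bond model. The lower bound can fail beyond it, and [6] finds that a three-fold Si atom bonded to a two-fold N atom seldom has a gap state.
- We have not proved the finding of [1] that neutral ≡Si$_2$N\* captures no hole.

Thus, within tight-binding theory, the assignment of electron traps to dangling bonds and of hole traps to Si–Si bonds extends from single clusters to whole networks at any defect density. In the bond model the list of electron traps can also be closed. Any capacity beyond one electron per dangling bond requires an atom that fails the test (4), and each unit of $F$ accounts for at most two electrons. This places the defect traps of [1] and the intrinsic traps discovered later under one counting rule.
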